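# Local limit laws for free sums in several noncommuting variables

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the limit theorems for sums of free infinitesimal random variables hold in total variation, in any number of noncommuting variables. If the sums of an infinitesimal array of free $n$-tuples converge in distribution, then the law of every selfadjoint matrix polynomial in these sums converges in total variation, the atoms of the limit being the only obstruction. No moments, smoothness, identical distribution or nondegeneracy are assumed. For nondegenerate semicircular and stable limits, the convergence is uniform over all scalar polynomials of a given degree. The proof rests on a sharp commutator inequality which is stable under convergence in distribution.

## 1. Introduction

By a *tuple* we mean a sequence $x=(x^1,\dots,x^n)$ of selfadjoint operators affiliated with a von Neumann algebra that carries a faithful normal tracial state $\tau$. The coordinates may be unbounded, and they may satisfy arbitrary relations. Denote by $\mathbf C\langle X\rangle$ the algebra of polynomials in noncommuting selfadjoint indeterminates $X_1,\dots,X_n$. If $P$ is a selfadjoint $d\times d$ matrix over $\mathbf C\langle X\rangle$, we write $\mu_{P(x)}$ for the distribution of $P(x)$ relative to $\mathrm{tr}\otimes\tau$. Tuples $x_k$ *converge in distribution* to a tuple $x$ if
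$$\tau\big(g_1(x_k^{q_1})\cdots g_r(x_k^{q_r})\big)\longrightarrow\tau\big(g_1(x^{q_1})\cdots g_r(x^{q_r})\big)$$
for all indices $q_1,\dots,q_r$ and all $g_1,\dots,g_r\in C_0(\mathbf R)$. In this case $\mu_{P(x_k)}\to\mu_{P(x)}$ weakly. The total variation norm is denoted $\|\cdot\|$.

An *infinitesimal array* consists of tuples $x_{k1},\dots,x_{kn_k}$, free for each $k$, whose coordinates tend to zero in measure as $k\to\infty$, uniformly in the second index. Its *sums* are the tuples
$$S_k=c_k+x_{k1}+\cdots+x_{kn_k},$$
where the $c_k\in\mathbf R^n$ are arbitrary constants.

For $n=1$ the weak limits are well understood. Given $\gamma\in\mathbf R$ and a finite positive measure $\sigma$, let $\nu_*^{\gamma,\sigma}$ be the classical infinitely divisible law with these Lévy–Hinčin parameters. Let $\nu_\boxplus^{\gamma,\sigma}$ be the law with Voiculescu transform
$$\phi(z)=\gamma+\int\frac{1+sz}{z-s}\,d\sigma(s).$$
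The following theorem is due to Bercovici and Pata [7], [8]. Chistyakov and Götze [14] extended it to summands with different laws.

1.1. THEOREM. *Let $\mu_k$ be probability measures on $\mathbf R$, and let $n_1<n_2<\cdots$. Then $\mu_k^{*n_k}$ converges weakly if and only if $\mu_k^{\boxplus n_k}$ does. In that case $\mu_k\to\delta_0$, and the limits are $\nu_*^{\gamma,\sigma}$ and $\nu_\boxplus^{\gamma,\sigma}$ for the same pair $(\gamma,\sigma)$.*

The two theories differ in the quality of the convergence. Classical sums can stay on a lattice. Bercovici and Voiculescu [9] discovered that the densities converge in the free central limit theorem for bounded variables. This was extended to unbounded variables by Wang [26], and to general limit laws and arrays in [10] and [6]. These proofs depend on conformal maps of one complex variable.

Much less is known for $n\ge2$. Speicher [22] proved limit theorems at the level of moments. Rates in the central limit theorem, for Cauchy transforms and distribution functions, were obtained by Mai and Speicher [17] and by Banna and Mai [3]. The regularity of the limit laws is itself a substantial problem. Belinschi [4] found the Lebesgue decomposition for a sum of two free variables. For polynomials there are results on atoms [21], [5], on Hölder continuity of distribution functions [2], and on absolute continuity for semicircular variables [21] and for special polynomials [13].

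Our main result is a local limit theorem in several variables which requires no additional hypothesis.

1.2. THEOREM. *Suppose that the sums $S_k$ of an infinitesimal array converge in distribution to $S$. Let $P$ be a selfadjoint matrix polynomial. Denote by $\rho_k$ and $\rho$ the densities of the absolutely continuous parts of $\mu_{P(S_k)}$ and $\mu_{P(S)}$. Then $\mu_{P(S)}$ has no singular continuous part, and*
$$\lim_{k\to\infty}\int_{-\infty}^\infty(\rho-\rho_k)^+\,dt=0 .$$
*Consequently, $\|\mu_{P(S_k)}-\mu_{P(S)}\|\to0$ if and only if $\mu_{P(S_k)}(\{t\})\to\mu_{P(S)}(\{t\})$ for every atom $t$ of $\mu_{P(S)}$.*

For every real linear form $\ell$, the law of $\ell(S)$ is of the form $\nu_\boxplus^{\gamma_\ell,\sigma_\ell}$ (see [8]). A condition on these one-dimensional laws rules out atoms and makes the convergence uniform.

1.3. THEOREM. *In the situation of Theorem 1.2, assume that $\int s^{-2}\,d\sigma_\ell(s)=\infty$ for every $\ell\ne0$, where an atom of $\sigma_\ell$ at zero counts as $\infty$. Then $\mu_{p(S)}$ is absolutely continuous for every nonconstant selfadjoint $p\in\mathbf C\langle X\rangle$, and for every $\delta$,*
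$$\lim_{k\to\infty}\ \sup_{p=p^*,\ \deg p\le\delta}\|\mu_{p(S_k)}-\mu_{p(S)}\|=0 .$$

This applies to the central limit theorem for any centered tuple with finite variances and linearly independent coordinates. It also yields a local version of Theorem 1.1 for random vectors.

1.4. THEOREM. *Let $\mu_k$ be probability measures on $\mathbf R^n$, and let $n_1<n_2<\cdots$. Let $S_k$ be the sum of $n_k$ free copies of the tuple of coordinate functions on $(\mathbf R^n,\mu_k)$. The following assertions are equivalent:*

(1) *$\mu_k^{*n_k}$ converges weakly to a probability measure $\nu$;*

(2) *$S_k$ converges in distribution to a tuple $S$.*

*If they hold, then so does the conclusion of Theorem 1.2. If moreover $\nu$ vanishes on all affine hyperplanes, for instance if $\nu$ is a stable law not carried by a hyperplane, then so does the conclusion of Theorem 1.3.*

We obtain no rate of convergence. We also make no claim of uniform convergence of the densities, which the one-variable results provide.

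The idea of the proof is as follows. A bounded operator whose commutator with $T=P(S)$ has finite rank gives an upper bound for the spectral density of $T$. This principle goes back to Putnam [19] and to Carey and Pincus [12]; Charlesworth and Shlyakhtenko [13] applied such commutators to polynomials. Freeness supplies suitable operators, namely the projections onto words with a given first letter. These were used by Linnell [16], and their commutators are Voiculescu's liberation derivations [24]. The main new step is to construct from them operators for which the bound is almost an equality, and which have counterparts for $P(S_k)$. The construction works wherever the commutators do not vanish on the spectral diagonal. We show separately that they vanish only on the point spectrum.

Section 2 reduces the problem to a fixed number of summands. Section 3 contains the commutator argument. Section 4 collects the algebraic facts which are used in Section 5 to locate the exceptional spectrum. The three new theorems are deduced in Section 6.

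## 2. Limits of unbounded variables

For a matrix $a$ of affiliated operators, let $\operatorname{rk}a$ be the value of $\operatorname{Tr}\otimes\tau$ on its range projection. This rank is subadditive, is invariant under adjoints, and does not increase under multiplication. Hence a perturbation of small rank in a tuple changes polynomials, and their resolvents, by operators of small rank. The *truncation* of $x$ at level $c$ is the tuple $(g_c(x^q))_q$, where $g_c$ is a real continuous function with compact support and $g_c(s)=s$ for $|s|\le c$.

A numerical sequence tends to zero if it does so along every free ultrafilter. We therefore fix one, and take limits in $k$ along it. Let $\mathbf M$ be the tracial ultraproduct of the algebras under consideration. For affiliated operators we write $a_k\to a$ if, for each $\varepsilon>0$, there is a norm bounded sequence $a_k'$, representing $a'\in\mathbf M$, such that $\operatorname{rk}(a_k-a'_k)<\varepsilon$ and $\operatorname{rk}(a-a')<\varepsilon$.

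Such limits are unique, and for bounded sequences they are the classes in $\mathbf M$. They respect sums, products, adjoints and resolvents, and hence the $C_0$ functional calculus. A selfadjoint sequence with tight distributions has a limit: its Cayley transforms define the Cayley transform of $a$, and truncations serve as $a_k'$. Limits of free tuples are free.

We write $\phi_a$ for the Voiculescu transform of the law of $a$.

2.1. PROPOSITION. *Suppose that the sums $S_k$ of an infinitesimal array converge in distribution to $S$, and fix $m\geq1$. One can write $S_k=y_{k1}+\cdots+y_{km}$, where the tuples $y_{kj}$ are free for each $k$ and have limits $y_j$, in such a way that*
$$\phi_{\ell(y_j)}-\frac1m\,\phi_{\ell(S)}$$
*is a real constant for every $j$ and every real linear form $\ell$.*

*Proof.* Consider the sums of all subfamilies of all rows, translated so that their coordinates have median zero. We claim that their laws are tight. Let $\mu$ be the law of a coordinate of such a sum before translation, and let $\mu'$ be the law of the same coordinate of $S_k$. By subordination [11], the Cauchy transforms satisfy $G_{\mu'}(iy)=G_\mu(w)$ for some $w$ with $\Im w\ge y$. Given $\varepsilon<1/4$, choose $y$ independent of $k$ with $y|G_{\mu'}(iy)|\ge1-\varepsilon$. Then
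$$1-\varepsilon\le\int\frac{y}{|w-s|}\,d\mu(s)\le1-\frac12\,\mu(\{s:|s-\Re w|>2y\}),$$
and the claim follows.

The laws of the linear forms $\ell$ with $\|\ell\|\le1$, evaluated at the translated sums, thus have compact closure. By [7, Propositions 2.3 and 2.6] and Montel's theorem, the Voiculescu transforms of the measures in this closure are defined on a common truncated cone $\Gamma$, and they depend continuously on the measure. Translation only adds a real constant to the transform.

For fixed $\ell$ and $z\in\Gamma$, the numbers $v_{kl}=-\Im\phi_{\ell(x_{kl})}(z)$ are therefore nonnegative, and
$$\max_l v_{kl}\to0,\qquad \sum_lv_{kl}\to-\Im\phi_{\ell(S)}(z).$$
Assign each index $l$ independently and uniformly to one of $m$ blocks. The sum of the $v_{kl}$ over a block has mean $\frac1m\sum_lv_{kl}$, and its variance is at most $\sum_lv_{kl}^2\to0$. A diagonal argument gives partitions for which all block sums tend to $-\frac1m\Im\phi_{\ell(S)}(z)$, for a countable dense set of pairs $(\ell,z)$.

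Let $y_{kj}$ be the translated sum over block $j$. By tightness, the constants $S_k-\sum_jy_{kj}$ are bounded, and we add them to $y_{k1}$. Then $\Im\phi_{\ell(y_j)}(z)=\frac1m\Im\phi_{\ell(S)}(z)$ on the dense set, and hence for all $(\ell,z)$. $\square$

It is now enough to study a fixed number of summands.

2.2. THEOREM. *Let $\delta\ge1$ and $m>2d(n+1)^\delta$. For each $k$ let $y_{k1},\dots,y_{km}$ be free tuples, with limits $y_1,\dots,y_m$. Assume that the space of real linear forms $\ell$ for which $\ell(y_j)$ is a scalar does not depend on $j$. Let $P_k\to P$ be selfadjoint $d\times d$ matrix polynomials of degree at most $\delta$, and set*
$$T_k=P_k(y_{k1}+\cdots+y_{km}),\qquad T=P(y_1+\cdots+y_m).$$
*Then $\mu_T$ has no singular continuous part. The densities $\rho_k,\rho$ of the absolutely continuous parts of $\mu_{T_k},\mu_T$ satisfy $\lim_k\int(\rho-\rho_k)^+dt=0$.*

The proof occupies Sections 3–5, where we keep this notation and put $S=\sum_j y_j$. After a linear change of variables, we may assume that the space of forms in the statement is spanned by some of the coordinates.

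## 3. Commutators of finite rank

Let $M_j$ be the von Neumann algebra generated by $y_j$, and let $M$ be generated by all the $M_j$. Let $H$ be the Hilbert space of rows of length $d$ over $L^2(M)$. The algebra $M$ acts on the left, and *we let $T$ act on the right*. Denote by $\mathcal N$ the von Neumann algebra generated by these two actions. Its commutant $\mathcal C$ consists of the right multiplications by those elements of $M_d(M)$ which commute with $T$. The corresponding objects for $T_k$ carry an index $k$.

Diagonalize $T$ by writing $H=\int^\oplus H_t\,d\lambda(t)$, where $\lambda$ is the sum of Lebesgue measure and the singular part of $\mu_T$. Let $E_{ac}$ be the projection onto the absolutely continuous subspace. For an operator of finite rank $C=\sum_l|u_l\rangle\langle v_l|$, define its *diagonal* by
$$\widehat C(t)=\sum_l|u_l(t)\rangle\langle v_l(t)| .$$
If $B$ commutes with $T$, then $\operatorname{Tr}(BC)=\int\operatorname{Tr}(B(t)\widehat C(t))\,d\lambda(t)$. Therefore
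$$|C|_T:=\int\|\widehat C(t)\|_1\,d\lambda(t)=\sup\{|\operatorname{Tr}(BC)|:\ \|B\|\le1,\ B\text{ commutes with }T\}.$$
For a bounded operator $A$, the equation $i[T,A]=C$ means that $A$ preserves the domain of $T$ and that $i(TA-AT)=C$ there. The next lemma is classical.

3.1. LEMMA. *Suppose that $i[T,A]=C$ has finite rank. Then the strong limits*
$$A_\pm=\lim_{s\to\pm\infty}e^{isT}Ae^{-isT}E_{ac}$$
*exist and commute with $T$. The diagonal $\widehat C$ vanishes on the singular spectrum, and $A_+-A_-=2\pi\widehat C$. In particular, $\|\widehat C(t)\|\le\|A\|/\pi$.*

*Proof.* Pearson's theorem [20, Theorem XI.7] asserts that these limits exist whenever the commutator is of trace class. They clearly commute with $e^{isT}$. If $\zeta,\zeta'\in E_{ac}H$ have bounded fibre norms, then Plancherel's formula gives
$$\langle(A_+-A_-)\zeta,\zeta'\rangle=\int_{-\infty}^\infty\langle Ce^{-isT}\zeta,e^{-isT}\zeta'\rangle\,ds=2\pi\int\langle\widehat C(t)\zeta(t),\zeta'(t)\rangle\,dt .$$

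For an interval $I$ centered at $t$, writing $C=i[T-t,A]$ shows that $\|1_I(T)C1_I(T)\|\le\|A\|\,|I|$. Differentiation of the Gram matrix of the vectors $1_I(T)u_l,\ 1_I(T)v_l$ shows that
$$\|1_I(T)C1_I(T)\|/\lambda(I)\to\|\widehat C(t)\|$$
almost everywhere as $I$ shrinks. Finally, $|I|/\lambda(I)\to0$ almost everywhere with respect to the singular part of $\lambda$. $\square$

Observe that the maps $A\mapsto A_\pm$ are multiplicative.

Let $Q_j$ be the projection of $L^2(M)$ onto the closed span of the reduced words whose first letter lies in $M_j\ominus\mathbf C$. We let it act entrywise on $H$. Set
$$h=\Big(1+\sum_www^*\Big)^{-1},\qquad Y_j=hQ_jh,$$
where $w$ runs over the words of length at most $\delta$ in all the variables $y_j^q$. The operator $h$ is injective, each $hw$ is a contraction, and $Y_j$ is a selfadjoint contraction.

Recall the free difference quotient, defined on words by $\partial_qw=\sum_{w=uX_qv}u\otimes v$. Applying it to the entries of $P$, we regard $\partial_qP$ as a finite sum $\sum u\otimes v$ in which each $u$ is a column and each $v$ is a row.

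3.2. LEMMA. *The commutator $C_j=i[T,Y_j]$ has finite rank. With $u$ and $v$ evaluated at $S$,*

(3.3) $\displaystyle\qquad C_j=i\sum_q\ \sum_{u\otimes v\text{ in }\partial_qP}\Big(|hv\rangle\langle hy_j^qu^*|-|hy_j^qv\rangle\langle hu^*|\Big).$

*Moreover, $(Y_j)_\pm\in\mathcal N$.*

*Proof.* Let $a\in M_l$. On the orthogonal complement of $L^2(M_l)$, right multiplication by $a$ does not affect the first letter. On $L^2(M_l)$ we have $Q_j\zeta=\delta_{jl}(\zeta-\tau(\zeta))$. Hence
$$Q_j(\zeta a)-(Q_j\zeta)a=\delta_{jl}\big(\tau(\zeta)a-\tau(\zeta a)\big),\qquad\zeta\in L^2(M).$$
For bounded variables, (3.3) follows by the Leibniz rule.

With $R=(i-T)^{-1}$, the equation $i[T,Y_j]=C_j$ is equivalent to $Y_jR-RY_j=iRC_jR$. For general variables, apply this identity to their truncations. The operators $h$, $hw$ and $R$ formed from the truncations are contractions and converge strongly, so the identity passes to the limit.

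It remains to show that $(Y_j)_\pm$ commutes with each $c\in\mathcal C$. Take rows $\zeta,\zeta'\in E_{ac}H$ with bounded entries, and consider
$$\langle[Y_j,c]\,e^{-isT}\zeta,\ e^{-isT}\zeta'\rangle .$$
Replace $c$ by right multiplication with a matrix $c_0$ over the algebra spanned by the words in $M_1,\dots,M_m$. The two vectors are bounded in operator norm uniformly in $s$, so the error is $O(\|c-c_0\|_2)$ uniformly in $s$. The commutator $[Y_j,c_0]$ has finite rank, and $e^{-isT}\zeta\to0$ weakly. Thus the displayed quantity tends to zero as $s\to\pm\infty$, as required. $\square$

We regard $H$ as a subspace of the Hilbert space ultraproduct of the $H_k$, and use the following notation.

- $\zeta_k\to\zeta$ means that $(\zeta_k)$ represents $\zeta\in H$.
- For a bounded sequence of operators, $A_k\to A$ means that $A_k\zeta_k\to A\zeta$ and $A_k^*\zeta_k\to A^*\zeta$ whenever $\zeta_k\to\zeta$.
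- $C_k\Rightarrow C$ means that $C_k=\sum_l|u_{kl}\rangle\langle v_{kl}|$ with a fixed number of terms, and that the vectors converge to those of such an expression for $C$.

Note that $A_kC_kB_k\Rightarrow ACB$ if $A_k\to A$, $B_k\to B$ and $C_k\Rightarrow C$.

3.4. LEMMA. (1) *We have $Y_{kj}\to Y_j$ and $C_{kj}\Rightarrow C_j$.*

(2) *Every contraction $B\in\mathcal N$ is the limit of contractions $B_k$ commuting with $T_k$. They can be taken selfadjoint if $B$ is selfadjoint.*

(3) *If $C_k\Rightarrow C$, then $\lim_k|C_k|_{T_k}\le|C|_T$.*

*Proof.* (1) A reduced word in the $M_j$ is represented by reduced words of the same type, so $Q_{kj}\to Q_j$. By Section 2, $h_k\to h$ and $h_kw_k\to hw$. Now use (3.3).

(2) The convergent sequences $(B_k)$ with $B_k$ commuting with $T_k$ form a $C^*$-algebra, and the limit is a $*$-homomorphism on it. Its range contains $M$ and all $g(T)$ with $g\in C_0(\mathbf R)$. Contractions in the range lift to contractions. Since $H$ is separable, a diagonal argument shows that the unit ball of the range is closed in the strong-$*$ topology. By Kaplansky's theorem the range contains $\mathcal N$. Taking real parts gives selfadjoint lifts.

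(3) Let $B_k$ be contractions commuting with $T_k$, and let $B$ be the compression of their ultraproduct to $H$. Since $H$ reduces the ultraproduct of the operators $g(T_k)$, the contraction $B$ commutes with $T$. Also $\operatorname{Tr}(B_kC_k)\to\operatorname{Tr}(BC)$. $\square$

We come to the central step.

3.5. PROPOSITION. *Assume that $T$ has pure point spectrum on the range of every projection $e\in\mathcal C$ which satisfies $e\widehat C_je=0$ for all $j$. Then the conclusions of Theorem 2.2 hold.*

*Proof.* By Lemma 3.1 the hypothesis applies to $e=1-E_{ac}$. Thus there is no singular continuous spectrum.

Let $F_k\subset\mathbf R$ be arbitrary Borel sets, and let $\theta$ be the weak-$*$ limit of $1_{F_k}$ in $L^\infty(\mathbf R)$. Let $c$ be the conditional expectation onto $M_d(M)$ of the projection represented by $(1_{F_k}(T_k))$. It commutes with $T$, so we regard it as an element of $\mathcal C$. Let $c^\natural$ be its center-valued trace in $\mathcal C$. We claim that

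(3.6) $\displaystyle\qquad c^\natural E_{ac}\le\theta(T)E_{ac}.$

Suppose not, and let $e\neq0$ be the spectral projection of $(c^\natural-\theta(T))E_{ac}$ for $(0,\infty)$. It is central in both $\mathcal C$ and $\mathcal N$. By hypothesis $e\widehat C_j\ne0$ for some $j$. Put $Y=Y_j$ and
$$\Phi=\pi\widehat C_j=\tfrac12(Y_+-Y_-)\in\mathcal N .$$
Choose a bounded Borel set $F$ of positive Lebesgue measure on which $(e\Phi)(t)$ has constant rank $r\ge1$. Let $\Pi\in\mathcal N$ be the range projection of $1_F(T)e\Phi$. A measurable choice of orthonormal bases in the spaces $\Pi(t)H_t$ gives an operator $K=\sum_{l=1}^r|w_l\rangle\langle w_l|$ with $\widehat K=\Pi$. Choose $K_k\Rightarrow K$ of the same form.

Let $\psi$ be an odd real polynomial with $|\psi|\le1$ on $[-2,2]$, and set
$$B=\tfrac12(Y_++Y_-),\qquad B'=\operatorname{sgn}(\Phi)\Pi,\qquad A=\psi(Y-B)B'.$$
Both $B$ and $B'$ are contractions in $\mathcal N$. Hence $\|A\|\le1$, and $C=i[T,A]$ has finite rank. Since $(Y-B)_\pm=\pm\Phi$, Lemma 3.1 gives
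$$\pi\widehat C=\tfrac12(A_+-A_-)=\psi(\Phi)\operatorname{sgn}(\Phi)\Pi .$$
Given $\varepsilon>0$, dominated convergence lets us take $\psi$ so close to the sign function that $|K-\pi C|_T<\varepsilon$.

Lift $B$ and $B'$ by Lemma 3.4(2), and set $A_k=\psi(Y_{kj}-B_k)B_k'$. Again $\|A_k\|\le1$. By the Leibniz rule, $C_k=i[T_k,A_k]\Rightarrow C$. Lemma 3.4(3) gives
$$\lim_k|K_k-\pi C_k|_{T_k}<\varepsilon .$$
The operator $\widehat K_k(t)$ is positive, of rank at most $r$. Compressing to its range, we obtain
$$\operatorname{Tr}\widehat K_k(t)\le r\|\pi\widehat C_k(t)\|+\|\widehat K_k(t)-\pi\widehat C_k(t)\|_1 .$$
By Lemma 3.1, the first term on the right is at most $r$, and it vanishes on the singular spectrum of $T_k$. So for $g\in C_c(\mathbf R)$ with $0\le g\le1$,
$$\operatorname{Tr}\big(g(T_k)1_{F_k}(T_k)K_k\big)\le r\int_{F_k}g\,dt+|K_k-\pi C_k|_{T_k}.$$
Pass to the limit in $k$, and then let $\varepsilon\to0$. This gives $\operatorname{Tr}(g(T)cK)\le r\int g\theta\,dt$. This inequality between measures persists for $g=1_F$, so
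$$\operatorname{Tr}(cK)\le\operatorname{Tr}(\theta(T)K).$$

On the other hand, $\Pi$ commutes with $\mathcal C$. Therefore $a\mapsto\operatorname{Tr}(aK)=\int\operatorname{Tr}(a(t)\Pi(t))\,dt$ is a nonzero normal trace on $\mathcal C$, carried by $e$. It follows that
$$\operatorname{Tr}(cK)=\operatorname{Tr}(c^\natural K)>\operatorname{Tr}(\theta(T)K).$$
This contradiction proves (3.6).

Applying (3.6) to the complements of the sets $F_k$ shows that equality holds there. Consequently,
$$\lim_k\mu_{T_k}(F_k)=(\mathrm{tr}\otimes\tau)(c)\ge(\mathrm{tr}\otimes\tau)(c^\natural E_{ac})=\int\theta\rho\,dt=\lim_k\int_{F_k}\rho\,dt .$$
Take $F_k$ to be $\{\rho>\rho_k\}$, with a null set carrying the singular part of $\mu_{T_k}$ removed. The last inequality becomes $\lim_k\int(\rho-\rho_k)^+dt=0$. $\square$

## 4. Linear pencils

To verify the hypothesis of Proposition 3.5 we linearize $P$. The method is standard (see [1]), but we need a minimal linearization, and so we give the construction.

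4.1. LEMMA. *There exist $N\le d(n+1)^{\delta-1}$, Hermitian $N\times N$ matrices $b,a_1,\dots,a_n$, an isometry $\iota:\mathbf C^d\to\mathbf C^N$, and an $N\times d$ polynomial matrix $f$ with rows $f_1,\dots,f_N$, such that the pencil*
$$L_z=b_z-\sum_qa_qX_q,\qquad b_z=b+z\iota\iota^*,$$
*has the following properties.*

(1) *$\iota^*f=1$, $\ L_zf=\iota(z-P)$, and $\partial_qP=\sum_{r,s}(a_q)_{rs}\,f_r^*\otimes f_s$.*

(2) *If $L_z(x)\psi=0$ for a column $\psi$ over a $\mathbf C\langle X\rangle$-module, then $\psi=f(x)\iota^*\psi$ and $(z-P(x))\iota^*\psi=0$.*

(3) *If $V\subset\ker\iota^*$ is a subspace with $\dim(bV+\sum_qa_qV)\le\dim V$, then $V=0$.*

*Proof.* For a word $w$, let $w^{-1}$ be the linear map which deletes the prefix $w$ from words having this prefix and annihilates all other words. Let $\mathcal R$ be the span of the constant rows and of the rows of all $w^{-1}P$ with $w$ nonempty. Its elements have degree less than $\delta$, which gives the bound on $N=\dim\mathcal R$. Choose a basis $f_1,\dots,f_N$ beginning with the standard constant rows, and define $\iota$ accordingly.

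The right legs of $\partial_qP$ lie in $\mathcal R$. This tensor is invariant under $u\otimes v\mapsto v^*\otimes u^*$, so it has the form stated in (1), with $a_q$ Hermitian. Put $g=\sum_qa_qX_qf-\iota P$. The telescoping identity
$$P\otimes1-1\otimes P=\sum_q\sum_{u\otimes v\text{ in }\partial_qP}(uX_q\otimes v-u\otimes X_qv)$$
says that $\sum_rg_r^*\otimes f_r=\sum_rf_r^*\otimes g_r$. Since the $f_r$ are independent, $g=bf$ with $b$ Hermitian. This proves (1).

The rows of $\iota^*f$ and of the $a_qf$ span $\mathcal R$. Therefore $\ker\iota^*\cap\bigcap_q\ker a_q=0$. Consider relations
$$u_0^*f=\sum_qX_qu_q^*f,\qquad u_0,\dots,u_n\in\mathbf C^N.$$
Such a relation is determined by $u_0^*f$, which can be any element of $\mathcal R$ without constant term. So the relations form a space of dimension $N-d$. By (1), the injective map $v\mapsto(bv,a_1v,\dots,a_nv)$ sends $\ker\iota^*$ into this space, and hence onto it.

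If $L_z(x)\psi=0$, the entries of $\psi$ therefore satisfy all these relations. Induction on the degree gives $u^*\psi=u^*f(x)\iota^*\psi$ for every $u$. Together with (1), this proves (2).

For (3), note that $b$ is injective on $V$, because a relation is determined by $u_0$. Thus $a_qV\subset bV$. The space $W=\{(bv)^*f:v\in V\}$ then satisfies $W\subset\sum_qX_qW$. It cannot contain a nonzero element of least degree, so $W=0$ and $V=0$. $\square$

Call a real number *generic* if it is transcendental over the field $\mathbf k$ generated by the real and imaginary parts of the entries of $b$ and of the $a_q$. Only countably many numbers are not generic. By (2) with $x=0$, the polynomial $\det b_z$ is nonzero. Hence $b_t$ is invertible for generic $t$.

The next result is related to Volčič's free Bertini theorem [25], which concerns scalar polynomials.

4.2. PROPOSITION. *If $t$ is generic, the algebra generated by $1$ and the matrices $b_t^{-1}a_q$ is semisimple.*

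*Proof.* Suppose that its radical $J$ is nonzero. Let $J^r$ be its last nonzero power, and let $V=J^r\mathbf C^N$. The generators are selfadjoint for the Hermitian form $b_t$, so $J$ is invariant under the corresponding adjoint. Hence $V$ is $b_t$-orthogonal to every vector annihilated by $J$. Such vectors include those of $V$ and those of $V_0=\bigcap_q\ker a_q$.

The radical is the null space of the trace form, so $V$ is defined over $\mathbf k(i)(t)$. Choose matrices $B,B'$ over $\mathbf k(i)[t]$, with polynomial left inverses, whose columns are bases of $V$ and $b_tV$. Since $t$ is transcendental, we have identities
$$L_sB(s)=B'(s)K_s,\qquad B(\bar s)^*L_sB(s)=0\qquad(s\in\mathbf C),$$
where $K_s$ is a square linear pencil depending polynomially on $s$.

Let $x$ be a tuple of complex matrices, and suppose $K_s(x)v=0$ with $v\neq0$. Then $\psi=B(s)v$ is a nonzero vector in the kernel of $L_s(x)$. By Lemma 4.1(2), $\iota^*\psi\ne0$ and $s$ is an eigenvalue of $P(x)$. If $x$ is Hermitian, then $s$ is real. Differentiating the second identity and evaluating the resulting form at $v$ then gives $\|\iota^*\psi\|^2=0$, which is impossible.

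Thus, for Hermitian $x$, the polynomial $s\mapsto\det K_s(x)$ has no zeros, and so it is constant. By analytic continuation it is constant for every complex $x$. The constant is nonzero, as we see by taking $s$ outside the spectrum of $P(x)$. So $K_t(x)$ is invertible for all $x$.

Let $c_q$ be the matrix of the restriction of $b_t^{-1}a_q$ to $V$. Taking $x$ to be a scalar multiple of $(\bar c_q)_q$, we find that $\sum_qc_q\otimes\bar c_q$ is nilpotent. Its $l$-th power is $\sum_{|w|=l}w(c)\otimes\overline{w(c)}$, so all long words in the $c_q$ vanish. Hence $V\cap V_0\ne0$, and the form $b_t$ is degenerate on $V_0$.

However, $\iota\iota^*$ is positive definite on $V_0$, and $V_0$ is defined over $\mathbf k(i)$. So $b_t$ is nondegenerate on $V_0$ for generic $t$, a contradiction. $\square$

## 5. A dimension inequality and the point spectrum

This section concerns only the limit $T$. Substitute into $P$ the values of the coordinates which are scalar. This does not change $T$ or $C_j$, and (3.3) holds for the new polynomial. If no variables remain, $T$ is a constant matrix and there is nothing to prove. We may therefore assume that *no nonzero affine form vanishes at any $y_j$*.

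Let $L_z$ be the pencil of Lemma 4.1, and put
$$Z_j=\sum_qa_qy_j^q,\qquad\text{so that}\qquad L_z(S)=b_z-\sum_jZ_j .$$

Consider the real affine forms whose value at $y_j$ has rank less than $1/(n+1)$. Their span does not contain $1$. Otherwise $1$ would be a combination of at most $n+1$ of them, and would have rank less than one. Hence these forms have a common zero $\gamma_j\in\mathbf R^n$. Let $\Sigma\subset\mathbf R$ be the countable set of all eigenvalues of the operators
$$P(S-y_j+\gamma_j),\qquad1\le j\le m .$$

An *approximate solution at $z$* is a sequence of columns $\xi\in H^N$, whose index we suppress, with three properties:

- the columns $\eta_j=Z_j\xi$ belong to $H^N$;
- $b_z\xi-\sum_j\eta_j\to0$;
- the Gram matrix of the entries of $\xi,\eta_1,\dots,\eta_m$ converges.

We also allow the $Z_j$ to be formed from truncations of the $y_j$, at levels tending to infinity along the sequence.

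Write the limiting Gram matrix as $\Theta\Theta^*$, where $\Theta$ is injective, with $D$ columns and with $N\times D$ blocks $\alpha,\beta_1,\dots,\beta_m$. Applying a left inverse of $\Theta$, we obtain $\psi\in H^D$ whose Gram matrix tends to the identity, and
$$\xi=\alpha\psi+o(1),\qquad\eta_j=\beta_j\psi+o(1),\qquad b_z\alpha=\sum_j\beta_j .$$
We associate with the approximate solution the subspaces
$$V=\operatorname{ran}\alpha,\qquad U=\sum_j\beta_j(\ker\alpha).$$

5.1. LEMMA. *We have $\operatorname{rk}(Z_j\alpha-\beta_j)\le\liminf\|Q_j\psi\|^2$. Consequently,*
$$\sum_j\operatorname{rk}(Z_j\alpha-\beta_j)\le D .$$

*Proof.* Let $B=(Z_j+i)^{-1}(Z_j\alpha-\beta_j)$, a bounded matrix over $M_j$. Let $B'$ be the same matrix formed from the truncation in use, if any. Then $B'\to B$ boundedly in $L^2$. The operators $(Z_j+i)^{-1}$ and $(Z_j+i)^{-1}Z_j$, truncated or not, are contractions, so $B'\psi\to0$. For $\varepsilon>0$ put
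$$E=1_{[0,\varepsilon]}(|B'|)\in M_D(M_j),\qquad\psi'=E\psi .$$
Then $\psi-\psi'\to0$.

Let $W$ be the closed left $M_j$-module generated by the entries of $\psi'$. Since $\psi'=E\psi'$, its Murray–von Neumann dimension is at most $(\operatorname{Tr}\otimes\tau)(E)$. By freeness, $H\cong L^2(M_j)\otimes(1-Q_j)H$ as a left $M_j$-module, and $1-Q_j$ is the projection onto $1\otimes(1-Q_j)H$. The dimension of $W$ is therefore $\operatorname{Tr}((1-Q_j)P_W(1-Q_j))$, where $P_W$ is the projection onto $W$. Since $\sum_l|\psi'_l\rangle\langle\psi'_l|\le(1+o(1))P_W$, we get
$$\|(1-Q_j)\psi'\|^2\le(1+o(1))\,(\operatorname{Tr}\otimes\tau)(E).$$
The upper limit of the right side is at most $(\operatorname{Tr}\otimes\tau)(1_{[0,\varepsilon]}(|B|))$, and this tends to $D-\operatorname{rk}B$ as $\varepsilon\to0$. As $\|\psi\|^2\to D$, the first assertion follows. The second holds because the $Q_j$ are mutually orthogonal. $\square$

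5.2. LEMMA. *For an approximate solution at $z\in\mathbf C\setminus\Sigma$, we have $a_qV\subset U$ for all $q$, and $\dim(U+b_zV)\le\dim V$. Moreover, $V\ne0$ if $D\neq0$.*

*Proof.* Let $V_j=\beta_j(\ker\alpha)$, let $\varpi$ be the projection onto $U^\perp$, and put $r_j=\operatorname{rk}\varpi(Z_j\alpha-\beta_j)$. Decomposing along $\ker\alpha$ and $V_j$ makes $Z_j\alpha-\beta_j$ block triangular, so
$$\operatorname{rk}(Z_j\alpha-\beta_j)\ge\dim V_j+r_j .$$
The map $v\mapsto(\beta_jv)_j$ embeds $\ker\alpha$ into the kernel of the addition map $\bigoplus_jV_j\to U$. Therefore
$$D\le\dim V+\sum_j\dim V_j-\dim U .$$
Lemma 5.1 now yields

(5.3) $\displaystyle\qquad\dim U+\sum_jr_j\le\dim V .$

In particular, $V=0$ forces $U=0$ and $D=0$.

Choose $j$ with $r_j\le N/m<1/(2(n+1))$. Each entry of $\varpi(Z_j\alpha-\beta_j)$ is an affine form evaluated at $y_j$. Its real and imaginary parts have rank less than $1/(n+1)$, so the form vanishes at $\gamma_j$. Hence
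$$\varpi L_z(S-y_j+\gamma_j)\alpha=-\sum_{l\ne j}\varpi(Z_l\alpha-\beta_l).$$
By (5.3),
$$\operatorname{rk}\big(L_z(S-y_j+\gamma_j)\alpha\big)\le\dim U+\sum_{l\ne j}r_l\le\dim V-r_j .$$
Since $z\notin\Sigma$, Lemma 4.1(2) shows that $L_z(S-y_j+\gamma_j)$ has no kernel. The left side thus equals $\dim V$, and so $r_j=0$.

No nonzero affine form vanishes at $y_j$, so $\varpi a_q\alpha=0$ for all $q$. It follows that $r_l=\operatorname{rk}\varpi\beta_l$ for every $l$, and hence $\operatorname{rk}(\varpi b_z\alpha)\le\sum_lr_l$. Together with (5.3), this gives $\dim(U+b_zV)\le\dim V$. $\square$

A first consequence is that the absence of moments causes no difficulty.

5.4. COROLLARY. *The rows of $f(S)(i-T)^{-1}$ and of $Z_jf(S)(i-T)^{-1}$ belong to $H$.*

*Proof.* Form $\xi=f(S)(i-P(S))^{-1}$ and $\eta_j=Z_j\xi$ from truncations of the $y_j$. Then $b_i\xi-\sum_j\eta_j=\iota$, and $\iota^*\xi$ is a contraction.

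Suppose that $\|\xi\|^2+\sum_j\|\eta_j\|^2$ tends to infinity with the level of truncation. After normalizing and passing to a subsequence, we obtain an approximate solution at $i$ with $D\neq0$ and $V\subset\ker\iota^*$. This contradicts Lemmas 5.2 and 4.1(3).

So these norms are bounded along a sequence of levels tending to infinity. The operators converge in measure, and Fatou's lemma gives the result. $\square$

5.5. PROPOSITION. *Let $e\in\mathcal C$ be a projection with $e\widehat C_je=0$ for all $j$. Then $T$ has pure point spectrum on the range of $e$.*

*Proof.* Regard $e$ as an element of $M_d(M)$, and let $\mu_e$ be the measure $F\mapsto(\mathrm{tr}\otimes\tau)(e1_F(T))$. Put $\xi=f(S)e$ and $\eta_j=Z_j\xi$. By Corollary 5.4, their rows belong to $H$ after multiplication on the right by $1_I(T)$, for any bounded interval $I$. They therefore have fibres $\xi_r(t),\eta_{jr}(t)\in H_t$.

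For $\mu_e$-almost every $t$, the following hold.

(a) $\iota^*\xi(t)\ne0$.

(b) As $I$ shrinks to $t$, the Gram matrix of the columns $\lambda(I)^{-1/2}\xi1_I(T)$ and $\lambda(I)^{-1/2}\eta_j1_I(T)$ tends to the Gram matrix of their fibres at $t$.

(c) Each of the operators $\sum_r|\eta_{jr}(t)\rangle\langle\xi_r(t)|$ is selfadjoint.

Here (a) holds because $\iota^*\xi=e$, and (b) is the differentiation theorem. For (c), formula (3.3) and Lemma 4.1(1) give
$$eC_je=i\sum_r\big(|h\xi_r\rangle\langle h\eta_{jr}|-|h\eta_{jr}\rangle\langle h\xi_r|\big).$$
The diagonal of this operator vanishes, and $h(t)$ is injective for almost every $t$.

We show that no generic $t\notin\Sigma$ satisfies (a)–(c). It will follow that $\mu_e$ is carried by a countable set.

Suppose that $t$ is such a point, and let $\xi_I=\lambda(I)^{-1/2}\xi1_I(T)$. Then
$$L_t(S)\xi_I=\iota(t-T)\iota^*\xi_I\to0,$$
so by (b) we have an approximate solution at $t$. By (a), $\iota^*V\ne0$. By (c), each $\alpha^*\beta_j$ is Hermitian, and this implies $U\perp V$.

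Let the columns of a matrix $B$ be a basis of $V$. Lemma 5.2 shows that $B^*a_qB=0$. Since $b_t$ is invertible, it also shows that $V$ is invariant under the matrices $b_t^{-1}a_q$. By Proposition 4.2, there is an idempotent $\Pi$ with range $V$ which commutes with these matrices.

Write $\Pi\xi_I=B\chi_I$. The Gram matrix of $\chi_I$ tends to an invertible matrix, and
$$L_t(S)B\chi_I=b_t\Pi b_t^{-1}L_t(S)\xi_I\to0$$
in the norm of $H^N$. Multiplying by $B^*$ gives $B^*b_tB\chi_I\to0$, so $B^*b_tB=0$. Thus $B^*L_tB=0$ as a pencil.

Since $t$ is generic, there is a derivation of the field $\mathbf R$ which vanishes on $\mathbf k$ and sends $t$ to $1$. Extend it to $\mathbf C$ by sending $i$ to $0$, and denote it by a dot. Applying it to the coefficients of $B^*L_tB=0$, we find that the pencil $K=\dot B^*L_tB$ satisfies
$$K+K^*=-B^*\iota\iota^*B .$$
So $K(S)+\frac12B^*\iota\iota^*B$ is a skew-adjoint affiliated operator. The vector $\chi_I$ lies in its domain, and $K(S)\chi_I\to0$. Therefore
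$$\|\iota^*B\chi_I\|^2=-2\Re\langle K(S)\chi_I,\chi_I\rangle\to0 .$$
This means that $\iota^*V=0$, a contradiction. $\square$

Propositions 3.5 and 5.5 together prove Theorem 2.2.

## 6. Limit laws and domains of attraction

*Proof of Theorem 1.2.* Apply Proposition 2.1 with $m>2d(n+1)^\delta$, where $\delta\geq\max(1,\deg P)$. The operator $\ell(y_j)$ is a scalar exactly when its Voiculescu transform is a real constant, that is, exactly when $\ell(S)$ is a scalar. So Theorem 2.2 applies and gives the first two assertions.

For the last assertion, write $\mu=\mu_{P(S)}$ and $\mu_k=\mu_{P(S_k)}$. Since $\mu$ has no singular continuous part,
$$\tfrac12\|\mu_k-\mu\|=\int(\rho-\rho_k)^+dt+\sum_t\big(\mu(\{t\})-\mu_k(\{t\})\big)^+ .$$
Now use dominated convergence in the sum. $\square$

6.1. PROPOSITION. *Under the hypothesis of Theorem 1.3, $\mu_{p(S)}$ has no atoms when $p$ is a nonconstant selfadjoint scalar polynomial.*

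*Proof.* Choose the $y_j$ as in the preceding proof. We first check that $\ell(y_j)$ has no atoms when $\ell\ne0$. Its law is freely infinitely divisible, with measure $\sigma_\ell/m$. Its reciprocal Cauchy transform $F$ satisfies $F(z)+\phi_{\ell(y_j)}(F(z))=z$ in the upper half-plane. Taking imaginary parts gives
$$\int\frac{1+s^2}{|F(z)-s|^2}\,d\sigma_\ell(s)\le m .$$
At an atom $a$ we would have $F(a+iy)\to0$ as $y\downarrow0$, and Fatou's lemma would contradict the hypothesis. Thus every nonconstant real affine form has rank one at $y_j$.

Suppose that $p(S)$ has a nonzero eigenprojection $e$ at $t$. By Corollary 5.4, the constant sequence $\xi=f(S)e$ is an approximate solution at $t$. The entries of $\psi$ are orthonormal, and their span contains $e$. Now $\tau(e)>0$, and the vector $1$ is orthogonal to the ranges of all the $Q_j$. Hence $\sum_j\|Q_j\psi\|^2<D$, and so (5.3) is strict.

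Choose $j$ with $r_j<1/2$. The entries of $\varpi(Z_j\alpha-\beta_j)$ must then be constant forms, so $a_qV\subset U$. The last step in the proof of Lemma 5.2 gives $\dim(U+b_tV)<\dim V$.

Since $d=1$, the space $V\cap\ker\iota^*$ has codimension at most one in $V$. It therefore satisfies the hypothesis of Lemma 4.1(3), and is zero. So $V=\mathbf Cv$ with $\iota^*v\ne0$, and $U+b_tV=0$. Thus $v^*L_t=0$, and
$$0=v^*L_tf=(v^*\iota)(t-p).$$
This says that $p$ is constant. $\square$

*Proof of Theorem 1.3.* Absolute continuity follows from Theorem 1.2 and Proposition 6.1.

For the uniformity, let $p_k$ be any nonconstant selfadjoint polynomials of degree at most $\delta$. Affine changes of $p_k$ do not alter the distance between the two laws. We may therefore assume that $p_k(0)=0$ and that the coefficients of $p_k$ have norm one. Along the ultrafilter, $p_k$ tends to a nonconstant polynomial $p$.

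Apply Theorem 2.2 first to the tuples $y_{kj}$ of Proposition 2.1, and then to the constant sequences $y_j$. Both $\mu_{p_k(S_k)}$ and $\mu_{p_k(S)}$ converge in total variation to the absolutely continuous law $\mu_{p(S)}$. Hence $\|\mu_{p_k(S_k)}-\mu_{p_k(S)}\|\to0$. $\square$

*Proof of Theorem 1.4.* If (2) holds, then Theorem 1.1 shows that every one-dimensional marginal of $\mu_k^{*n_k}$ converges weakly. Tightness and the Cramér–Wold theorem give (1).

Assume (1). We use the classical convergence criterion [15, Chapter 15]. For all but countably many $c>0$, the limit
$$\lim_{k\to\infty} n_k\int_{|s|\le c}w(s)\,d\mu_k(s)$$
exists for every nonconstant monomial $w$. Moreover, $\limsup_k n_k\mu_k(\{|s|>c\})$ tends to zero as $c\to\infty$.

Replace each summand by its product with the indicator function of $\{|s|\le c\}$. The joint moments of a summand are now $O(1/n_k)$, so the free cumulants of the new sums converge to the limits displayed above. This is Speicher's argument [22]. The new sums are bounded in norm by Voiculescu's inequality [23],
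$$\Big\|\sum_la_l\Big\|\le\max_l\|a_l\|+2\Big(\sum_l\tau(a_l^2)\Big)^{1/2},$$
valid for free centered selfadjoint $a_l$. So they converge in distribution. Their coordinates differ from those of $S_k$ by operators of rank at most $n_k\mu_k(\{|s|>c\})$. Letting $c\to\infty$, we conclude that the coordinates of $S_k$ are tight and that all the traces in the definition of convergence in distribution converge. This proves (2).

By Theorem 1.1 the array is infinitesimal, so Theorem 1.2 applies. The same theorem shows that the image of $\nu$ under $\ell$ is $\nu_*^{\gamma_\ell,\sigma_\ell}$. If $\int s^{-2}d\sigma_\ell<\infty$, this image is a translated compound Poisson law and has an atom, so that $\nu$ charges a hyperplane. Thus Theorem 1.3 applies whenever $\nu$ vanishes on hyperplanes. $\square$

The bound on the degree in Theorem 1.3 cannot be removed when $n\geq 2$. Let $S$ be a free semicircular system, and let $S_k=(1+1/k)S$; these are sums of an infinitesimal array. The tuples $S$ and $S_k$ generate factors and have different distributions. By Kaplansky's theorem, there are selfadjoint polynomials $p$ for which $p(S)$ is arbitrarily close to $0$ in $L^2$ while $p(S_k)$ is arbitrarily close to $1$. The supremum over all degrees is therefore $2$ for every $k$.
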